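\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\CC}{\mathcal C}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Kt}{\langle K\rangle_t}

\begin{document}

\begin{center}
{\bf\Large Backward Clusters and Wild Sums for Hard Spheres:\\[3pt]
a Short Proof of Exponential Growth}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
ABSTRACT. Aoki, Pulvirenti, Simonella and Tsuji showed that the mean size of the backward cluster of a tagged particle, computed from the homogeneous Boltzmann equation for hard spheres, lies between two exponentials in time. We give a short, self--contained proof. Both bounds come from the balance of mass and energy for the generating function of the Wild sum. The only properties of the solution that enter are the conservation laws. The Maxwellian lower bound and the assumption of finite entropy are no longer needed, and the constants are explicit.

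\section{Introduction}\label{sec:intro}

Take a gas of $N$ elastic spheres of diameter $\varepsilon$, and tag one of them at time $t$. Run the dynamics back to time zero, and add a sphere to a list whenever it meets the tagged one or a sphere already listed. The final list is the {\em backward cluster} of the tagged particle. We write $K$ for its length.

In the Boltzmann--Grad limit $N\to\infty$, $N\varepsilon^2\to1$, a spatially uniform gas is described by a probability density $f(v,t)$ on $\R^3$ which solves
\begin{equation}\label{BE}
\pa_t f+Rf=Q(f,f),\qquad f(0)=f_0 .
\end{equation}
The gain term and the collision frequency are
\begin{equation}\label{QR}
Q(g,\tilde g)(v)=\int_{\R^3\times S^2} dv_1\,d\om\,B\,g(v')\,\tilde g(v_1'),
\qquad
R(v,t)=\pi\int dv_1\,|v-v_1|\,f(v_1,t),
\end{equation}
where $B=\big((v-v_1)\cdot\om\big)_+$, so that $\int d\om\,B=\pi|v-v_1|$, and
\[
v'=v-\om\,[\om\cdot(v-v_1)],\qquad v_1'=v_1+\om\,[\om\cdot(v-v_1)] .
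\]
By {\em the solution} we mean the nonnegative one that conserves mass, momentum and energy. It exists and is unique for every $f_0\ge0$ of finite mass and energy \cite{MW99}.

Aoki, Pulvirenti, Simonella and Tsuji \cite{APST} attached to \eqref{BE} a mean cluster size $\Kt$. Their main theorem says that, if $f_0$ has finite third moment and finite entropy, then
\begin{equation}\label{main}
e^{\tilde Ct}-1\le\Kt\le\overline C_2\big(e^{\overline C_1t}-1\big),\qquad t\ge0,
\end{equation}
for some positive constants depending on $f_0$. In particular the rates
\[
r_-=\liminf_{t\to\infty}\frac1t\log\Kt,\qquad r_+=\limsup_{t\to\infty}\frac1t\log\Kt
\]
are positive and finite. Our purpose is to prove \eqref{main} by simpler means. As in \cite{APST}, the statement concerns the kinetic equation, and not the particle system with $\varepsilon>0$.

Section \ref{sec:pre} recalls the definition of $\Kt$ and introduces its generating function. Section \ref{sec:Max} illustrates the method on Maxwellian molecules. The proof for hard spheres occupies Section \ref{sec:est}, and the result is recorded there as Theorem \ref{thm}.

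\bigskip
The argument of \cite{APST} expands $f=\sum_n f^{(n)}$ according to the cluster size, differentiates $\sum_n nf^{(n)}$ formally, and arrives at two coupled differential inequalities. It relies on two quoted theorems: the uniform bound on the third moment of $f$ \cite{Des93,MW99}, and the Maxwellian lower bound \cite{PW97}, for which entropy is assumed. We know of no other proof. Later work treats related questions. Pulvirenti and Simonella \cite{PS20a} estimate clusters of the particle system at equilibrium. Fournier \cite{Fou} bounds the mean size of a different tree, which carries weights and fictitious collisions.

Here we work with $\sum_n z^{n+1}f^{(n)}$ for $z\le1$. This series is dominated by $f$, so its convergence is not an issue. One linear Gronwall inequality proves that $f=\sum_nf^{(n)}$ when $z=1$, and gives the upper bound when $z\uparrow1$. The lower bound needs only the triangle and Cauchy--Schwarz inequalities. The required moment estimate is proved directly on the partial sums, which serve as their own truncation.

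\bigskip
Several ingredients are borrowed. Expansions over collision trees go back to Wild \cite{Wi51} and McKean \cite{Mc66}. The cancellation due to energy conservation is already central in \cite{APST}. Gronwall estimates with weight $1+|v|^2$ and a third moment as coefficient are familiar from the uniqueness theory \cite{DB74,MW99}, and from Norris's branching process for Kac's model \cite{No14}. Controlling a minimal solution by its defect in a conserved quantity is an idea found in Norris's work on coagulation \cite{No99}. Inequality \eqref{pov} below is Povzner's \cite{Po62}, in the angular--averaged form due to Bobylev \cite{Bo97}. Whatever we use of these ideas is proved in the text.

\section{Preliminaries: the expansion and its generating function}\label{sec:pre}

An equation $\pa_tg+Rg=P$ is always understood in time--integrated form, for almost every $v$. Since $0\le R\le C(1+|v|)$, it is equivalent to Duhamel's formula
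\begin{equation}\label{duh}
g(t)=e^{-\int_0^td\tau\,R(\tau)}g(0)+\int_0^tds\,e^{-\int_s^td\tau\,R(\tau)}P(s).
\end{equation}
In particular $g$ increases with the source $P$.

The density $f^{(n)}\ge0$ of particles whose cluster has size $n$ is determined recursively by
\begin{equation}\label{rec}
\pa_tf^{(n)}+Rf^{(n)}=\sum_{a+b=n-1}Q\big(f^{(a)},f^{(b)}\big),\qquad f^{(n)}(0)=\delta_{n,0}\,f_0,
\end{equation}
the sum being empty for $n=0$. The mean cluster size is
\begin{equation}\label{defK}
\Kt=\sum_{n\ge0}n\int dv\,f^{(n)}(v,t).
\end{equation}

Put $u_\ell=\sum_{n\le\ell}f^{(n)}$ and $u_{-1}=0$. Summing \eqref{rec} gives, for $\ell\ge0$,
\begin{equation}\label{partial}
u_\ell(t)+\int_0^tds\,Ru_\ell=f_0+\int_0^tds\,P_\ell,\qquad 0\le P_\ell\le Q(u_{\ell-1},u_{\ell-1}).
\end{equation}
If $u_{\ell-1}\le f$, then $P_\ell\le Q(f,f)$, and so $u_\ell\le f$ by \eqref{duh}. Hence
\begin{equation}\label{dom}
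\sum_{n\ge0}f^{(n)}\le f .
\end{equation}

Let us check that these are the functions of \cite[Section 2]{APST}, where the definition reads
\begin{equation}\label{tree}
f^{(n)}(t)=\int_{t>t_1>\dots>t_n>0}\!\!dt_1\cdots dt_n\;
\SSS_1(t_1,t)\,\CC_2\,\SSS_2(t_2,t_1)\cdots\CC_{n+1}\,\SSS_{n+1}(0,t_n)\,f_0^{\otimes(n+1)} .
\end{equation}
Here $\SSS_j(s,t)$ multiplies by $\exp\big(-\sum_{k\le j}\int_s^td\tau\,R(v_k,\tau)\big)$, and $\CC_{j+1}$ is the sum over $k\le j$ of the gain operator acting on the pair $(v_k,v_{j+1})$. Starting from \eqref{rec}, set
$g_j^{(n)}=\sum_{n_1+\dots+n_j=n}f^{(n_1)}\otimes\dots\otimes f^{(n_j)}$ and $g_j^{(-1)}=0$. The product rule gives
\[
\Big(\pa_t+\sum_{k\le j}R(v_k,t)\Big)g_j^{(n)}=\CC_{j+1}\,g_{j+1}^{(n-1)},\qquad g_j^{(n)}(0)=\delta_{n,0}\,f_0^{\otimes j}.
\]
Iterating Duhamel's formula from $g_1^{(n)}=f^{(n)}$ yields \eqref{tree}.

\bigskip
For $0<z\le1$ define
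\begin{equation}\label{defF}
F=\sum_{n\ge0}z^{n+1}f^{(n)},\qquad h=f-F .
\end{equation}
By \eqref{dom}, $0\le F\le f$ and $0\le h\le f$. Multiply \eqref{rec} by $z^{n+1}$ and sum over $n$. All terms of the integrated equations are nonnegative, so
\begin{equation}\label{eqF}
\pa_tF+RF=Q(F,F),\qquad F(0)=zf_0 .
\end{equation}
One may picture an infection, carried initially by a fraction $1-z$ of the gas and passed on at every collision, as in the kinetic epidemic model of \cite{PS20b}. Then $F$ describes the healthy particles and $h$ the infected ones.

The mean cluster size is recovered as follows. Suppose that equality holds in \eqref{dom}, which we shall prove. Then, as $z\uparrow1$,
\begin{equation}\label{lim}
F\uparrow f,\qquad
\frac h{1-z}=\sum_{n\ge0}(1+z+\dots+z^n)f^{(n)}\ \uparrow\ G:=\sum_{n\ge0}(n+1)f^{(n)},
\end{equation}
and $\int dv\,G(v,t)=1+\Kt$.

\section{A model case}\label{sec:Max}

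This section only shows the mechanism, and is not used later. For Maxwellian molecules, $B$ is replaced by an angular kernel with $\int d\om\,B=1$, and $R\equiv1$. Integrating \eqref{eqF} in $v$, we find that $q=\int dv\,h$ obeys the logistic equation $\dot q=(1-q)q$ with $q(0)=1-z$. Thus
\[
q(t)=\frac{(1-z)\,e^t}{z+(1-z)\,e^t}\,.
\]
For $z=1$ we get $q=0$, which is equality in \eqref{dom}. Dividing by $1-z$ and letting $z\uparrow1$, we get $\Kt=e^t-1$, the value found in \cite[Section 3]{APST}.

For hard spheres we take the same two steps, following the energy of $h$ along with its mass.

\section{Bounds on the mean cluster size for hard spheres}\label{sec:est}

Write $m_k(g)=\int dv\,|v|^kg(v)$, and assume $m_3(f_0)<\infty$. Let
\begin{equation}\label{const}
\bar v=\int dv\,v\,f_0,\qquad c^2=\int dv\,|v-\bar v|^2f_0>0,\qquad
M=\max\Big\{9,\ c^{-3}\!\int dv\,|v-\bar v|^3f_0\Big\}.
\end{equation}
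The substitution $f(v,t)\to c^3f(\bar v+cv,t/c)$, applied also to each $f^{(n)}$, preserves \eqref{BE} and \eqref{rec}. It turns $\Kt$ into $\langle K\rangle_{t/c}$. We may therefore assume $\bar v=0$ and $c=1$. With $w(v)=1+|v|^2$, the conservation laws and Jensen's inequality give
\begin{equation}\label{R}
\int dv\,wf=2,\qquad \pi|v|\le R\le\pi\sqrt w\le\pi w .
\end{equation}
We also recall the weak form of the gain term. For $\varphi,g\ge0$, the change of variables $(v,v_1,\om)\to(v',v_1',-\om)$ yields
\begin{equation}\label{weak}
\int dv\,\varphi\,Q(g,g)=\int dv\,dv_1\,d\om\,B\,\varphi(v')\,g(v)g(v_1).
\end{equation}

\paragraph{The third moment.} Fix $v\ne v_1$, put $E=|v|^2+|v_1|^2$, and draw $\om$ with law $B\,d\om/(\pi|v-v_1|)$. If $\theta$ is the angle between $\om$ and $v-v_1$, then $\cos^2\theta$ is uniform on $[0,1]$. The unit vector $\sigma=(v'-v_1')/|v-v_1|$ has component $1-2\cos^2\theta$ along $v-v_1$, and its law is invariant under rotations about this axis. So $\sigma$ is uniform on $S^2$. Consequently
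\[
|v'|^2=\tfrac12E+\tfrac12|v-v_1|\,(v+v_1)\cdot\sigma
\]
is uniform on a subinterval of $[0,E]$ centred at $E/2$, possibly a point. By convexity, the mean of $|v'|^3$ is at most $E^{-1}\int_0^Edx\,x^{3/2}=\frac25E^{3/2}$.

Both $|v-v_1|$ and $E^{1/2}$ are at most $|v|+|v_1|$. If $0\le g\le f(t)$, then $m_0(g),m_1(g),m_2(g)\le1$, and \eqref{weak} gives
\begin{equation}\label{pov}
\begin{split}
m_3\big(Q(g,g)\big)&\le\frac{2\pi}5\int dv\,dv_1\,(|v|+|v_1|)^2(|v|^2+|v_1|^2)\,g(v)g(v_1)\\
&\le\frac{4\pi}5\big(m_4(g)+2m_3(g)+1\big).
\end{split}
\end{equation}
For such $g$ we also have $m_3(g)^2\le m_4(g)$, by Cauchy--Schwarz.

Now integrate \eqref{partial} against $|v|^3$. If $m_4(u_{\ell-1})$ is locally integrable in time, the right hand side is finite by \eqref{pov}. The left hand side is then finite too, and $R\ge\pi|v|$ shows that $m_4(u_\ell)$ is locally integrable. By induction this holds for every $\ell$, and $y=m_3(u_\ell)$ is absolutely continuous. Since $u_{\ell-1}\le u_\ell$, for almost every $t$ we have
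\begin{equation}\label{ode}
\dot y\le\frac{4\pi}5\big(m_4(u_\ell)+2y+1\big)-\pi\,m_4(u_\ell)\le\frac\pi5\,(4+8y-y^2).
\end{equation}
The last expression is at most $-\pi$ when $y\ge9$. Hence $y\le M$ at all times, and letting $\ell\to\infty$,
\begin{equation}\label{m3}
m_3(F(t))\le M\qquad\text{for all }t\ge0,\ 0<z\le1 .
\end{equation}

\paragraph{The balance of mass and energy.} Let $\varphi=1$ or $\varphi=w$, so that $\varphi(v')+\varphi(v_1')=\varphi(v)+\varphi(v_1)$. Symmetrizing \eqref{weak} in $v$ and $v_1$, we obtain
\[
\int dv\,\varphi\,Q(F,F)=\pi\int dv\,dv_1\,|v-v_1|\,\varphi(v)F(v)F(v_1).
\]
The loss term $\int dv\,\varphi RF$ is the same integral with $f(v_1)$ in place of $F(v_1)$. Both are bounded in time, by \eqref{m3}. Since $\int dv\,\varphi f$ is constant, \eqref{eqF} gives
\begin{equation}\label{key}
\int dv\,\varphi\,h(t)=(1-z)\int dv\,\varphi f_0+\pi\int_0^tds\int dv\,dv_1\,|v-v_1|\,\varphi(v)\,F(v,s)\,h(v_1,s).
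\end{equation}
In words, collisions among healthy particles cancel, and only encounters with infected ones remain.

Take first $\varphi=w$. By \eqref{R} and \eqref{m3},
\[
\int dv\,|v-v_1|\,w(v)F(v)\le1+M+2|v_1|\le(M+2)\,w(v_1).
\]
The function $\int dv\,wh$ is bounded by $2$, so Gronwall's lemma applies to \eqref{key}:
\begin{equation}\label{gron}
\int dv\,w\,h(t)\le2(1-z)\,e^{\pi(M+2)t}.
\end{equation}
For $z=1$ this says that $f=\sum_nf^{(n)}$. Therefore \eqref{lim} holds, and $m_3(f(t))\le M$.

Next divide \eqref{gron}, and \eqref{key} with $\varphi=1$, by $1-z$, and let $z\uparrow1$. By monotone convergence,
\begin{equation}\label{K}
\int dv\,w\,G(t)\le2e^{\pi(M+2)t},\qquad \Kt=\int_0^tds\int dv\,R(v,s)\,G(v,s).
\end{equation}

\paragraph{The two bounds.} The triangle inequality gives $R\ge\pi\big(m_1(f)-|v|\big)$. Adding $R\ge\pi|v|$, we get $2R\ge\pi m_1(f)$. Moreover $1=m_2(f)^2\le m_1(f)\,m_3(f)\le M\,m_1(f)$. Thus
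\[
\frac\pi{2M}\le R\le\pi w .
\]
By \eqref{K}, $\Kt$ is absolutely continuous, vanishes at $t=0$, and satisfies almost everywhere
\[
\frac\pi{2M}\big(1+\Kt\big)\le\frac d{dt}\Kt\le2\pi\,e^{\pi(M+2)t}.
\]
Integrating, and returning to the original variables, we have proved the following.

\begin{thm}\label{thm}
Let $f_0$ be a probability density on $\R^3$ with $\int dv\,|v|^3f_0<\infty$. Let $f$ be the solution of \eqref{BE}, and let $c$ and $M$ be given by \eqref{const}. Then $f=\sum_nf^{(n)}$ and, for every $t\ge0$,
\begin{equation}
e^{\frac{\pi c}{2M}t}-1\ \le\ \Kt\ \le\ \frac2{M+2}\Big(e^{\pi(M+2)c\,t}-1\Big).
\end{equation}
In particular \eqref{main} holds with $\tilde C=\pi c/(2M)$, $\overline C_1=\pi(M+2)c$ and $\overline C_2=2/(M+2)$, and $\tilde C\le r_-\le r_+\le\overline C_1$.
\end{thm}

We end with two comments on the constants. First, in \cite{APST} the exponent $\overline C_1$ is a multiple of $\sup_t\int dv\,w^{3/2}f(t)$. This form also follows from \eqref{key}, which remains valid in the original variables. It suffices to use $|v-v_1|\le\sqrt{w(v)}\,w(v_1)$ and $F\le f$ in the Gronwall step, and the multiple is then $\pi$.

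Second, in the normalized variables \eqref{ode} shows that $m_3(f(t))\le9$ for $t\ge(M-9)/\pi$. From that time on, $M$ may be replaced by $9$ both in the Gronwall coefficient and in the lower bound on $R$. Therefore
\[
\frac\pi{18}\,c\le r_-\le r_+\le11\pi\,c ,
\]
and these bounds depend on $f_0$ only through its temperature $c^2/3$. This agrees with the expectation in \cite{APST} that $r_-=r_+$ is a universal multiple of the square root of the temperature. That equality is not proved here.

\end{document}
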